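\documentclass[10pt]{amsart}

\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\M}[1]{\mathcal M_{0,{#1}}}
\newcommand{\Mb}[1]{\overline{\mathcal M}_{0,{#1}}}
\newcommand{\Md}[1]{\mathcal M^{\delta}_{0,{#1}}}

\begin{document}
\pagestyle{plain}

\title{Equivariant inversion of series and the cohomology ring of the moduli spaces $\Md{n}$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Md{n}$ be Brown's affine partial compactification of the moduli space $\M{n}$. A formula of Bergstr\"om and Brown obtains its Betti numbers by inverting a power series. We extend this formula to the characters of the dihedral group, and we determine the integral cohomology ring whose ranks it counts. The ring has a dihedrally symmetric presentation by chord diagrams, with relations which are at most cubic. In each degree $k\geq 4$ it needs exactly $k\binom{n}{2k}$ generators, and these are dual to an explicit basis for the image of the Hurewicz map.
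\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 3$, label the marked points of a curve of genus zero by the sides of an $n$-gon. Each chord $c$ of the polygon then determines a boundary divisor of $\Mb{n}$, and removing all other boundary divisors leaves the smooth affine variety $\Md{n}\supset \M{n}$ of \cite{Br}. The dihedral group $D_{2n}$ acts on both spaces. If $X$ is either of them and $g\in D_{2n}$, put
$$e(X,g)=\sum_i(-1)^i\,\mathrm{tr}\big(g\mid H^i(X;\Q)\big)\,q^{n-3-i}\ ,\qquad e(X)=e(X,1)\ .$$
The main theorem of Bergstr\"om and Brown \cite{BB} says that the series
\begin{equation}\label{BB}
f(x)=x-\sum_{n\geq 2}e(\M{n+1})\,x^n\ ,\qquad f_\delta(x)=x+\sum_{n\geq2}e(\Md{n+1})\,x^n
\end{equation}
are inverse to each other. It depends on the purity of $H^\bullet(\Md{n};\Q)$, of which complete proofs were given by Dupont and Vallette \cite{DV} and by Alm and Petersen \cite{AP}. These authors also identify $H^\bullet(\Md{n};\Q)$ with the cogenerators of the nonsymmetric gravity cooperad, and \cite{AP} contains an additive basis.

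Two natural problems remain. The first, posed in \cite[\S5]{BB}, is to compute the character of $D_{2n}$ on $H^\bullet(\Md{n})$ and to relate its generating series to that of $\M{n}$. The second is to describe the ring structure, of which Alm \cite[\S2]{Al} remarks that there ``seems to be no simple presentation by generators and relations''. In this paper we solve both.

Let $r_d$ denote a rotation of order $d\geq2$, and $s_j$ a reflection which fixes exactly $j\in\{0,1,2\}$ sides. Consider the generating series
$$\rho_d(x)=\sum_{dm\geq3}e(\M{dm},r_d)\,\frac{x^m}{m}\ ,\qquad
\sigma_j(x)=\sum_{2m+j\geq 3}e(\M{2m+j},s_j)\,x^m\ .$$
They are known explicitly, see \eqref{open}. Define $\rho^\delta_d$ and $\sigma^\delta_j$ in the same way from the spaces $\Md{n}$, and write $f_d$ for the series $f$ with $q$ replaced by $q^d$.

\begin{thm}\label{invthm}
The characters of $D_{2n}$ on the groups $H^i(\Md{n};\Q)$ are given by the inversion of \eqref{BB} together with the formulae
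\begin{align*}
\rho_d^\delta(f_d(x))&=\rho_d(x) &&(d\geq3)\ ,\\
\rho_2^\delta(f_2(x))&=\rho_2(x)+x-f_2(x)\ ,\\
\sigma_j^\delta(f_2(x))&=\frac{\sigma_j(x)}{1-\sigma_2(x)} &&(j=1,2)\ ,\\
\sigma_0^\delta(f_2(x))&=\sigma_0(x)+\frac{\sigma_1(x)^2}{1-\sigma_2(x)}+x-f_2(x)\ .
\end{align*}
\end{thm}

To describe the ring, recall that a chord $c$ defines a cross-ratio $u_c$, and so a class $\alpha_c=\frac1{2\pi i}\,d\log u_c$ in $H^1(\M{n};\Z)$. A \emph{diagram} is a set $\Gamma$ of chords, and $\alpha_\Gamma$ is the product of the $\alpha_c$, $c\in\Gamma$, in some fixed order. Two chords \emph{cross} if they meet in a single interior point. A \emph{star} is a diagram of at least two chords in which one chord, the centre, crosses all the others, and there are no further crossings. An \emph{atom} is a star, or a diagram of three pairwise crossing chords.

A \emph{triangle} $\Delta$ is a set of three vertices of the polygon, and a chord crosses $\Delta$ if it crosses one of its sides. For a vertex $v\notin\Delta$, let $c'(v)$ be the diagonal through $v$ of the quadrilateral $\Delta\cup\{v\}$, and let $c(v)$ be the other diagonal. In the exterior algebra on the symbols $\alpha_c$, put
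$$T_\Delta=\sum_{v\notin\Delta}\alpha_{c(v)}\alpha_{c'(v)}\ .$$

\begin{thm}\label{ringthm}
The ring $H^\bullet(\Md{n};\Z)$ embeds in $H^\bullet(\M{n};\Z)$, and in particular it has no torsion. As a graded commutative ring, it is generated by the classes $\alpha_\Gamma$, where $\Gamma$ is an atom, subject only to the following relations.
\begin{enumerate}
\item[(R1)] $\alpha_\Gamma\alpha_{\Gamma'}=0$ if $\Gamma$ and $\Gamma'$ have a chord in common.
\item[(R2)] $\alpha_{\Gamma_1}\cdots\alpha_{\Gamma_i}=\pm\,\alpha_{\Gamma'_1}\cdots\alpha_{\Gamma'_j}$ if $i,j\leq3$ and the two sides are partitions of the same diagram. The sign is that of the reordering of the chords.
\item[(R3)] $\alpha_ST_\Delta=0$ if $\Delta$ is a triangle and $S$ is a possibly empty set of pairwise non-crossing chords, each of which crosses $\Delta$. Here every non-zero term is, up to sign, a generator or a product of two generators, and is to be written as such.
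\end{enumerate}
\end{thm}

The dihedral group permutes these generators and relations up to sign, so the theorem also describes its action over $\Z$. For $n\geq9$ the ring has no presentation with homogeneous quadratic relations (Example~\ref{nonquad}).

The atoms are not a minimal set of generators. Let $Q^k_n$ be the quotient of $H^k(\Md{n};\Z)$ by the products of classes of positive degree. Since $H^1=0$, we have $Q_n^k=H^k$ for $k=2,3$, and the ranks of these two groups are $\binom{n-1}4$ and $4\binom n6$, see \cite[\S4]{BB}.

\begin{thm}\label{genthm}
For all $k\geq4$ and $n\geq 3$, the group $Q^k_n$ is free of rank
$$k\binom{n}{2k}\ .$$
Its dual is the image of the Hurewicz map $\pi_k(\Md{n})\to H_k(\Md{n};\Z)$.
\end{thm}

Bases of both groups are constructed in \S\ref{secstars}.

\begin{cor}
For $n\geq5$, the largest degree of a minimal generator of $H^\bullet(\Md{n};\Z)$ is $\lfloor n/2\rfloor$. In particular, for $n\geq7$, every class in the top group $H^{n-3}(\Md{n};\Z)$ is a sum of products of classes of lower degree.
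\end{cor}

\begin{rmk}
Several ingredients come from earlier work. Filtering diagrams by their isolated (or `residual') chords, and lifting classes from the boundary by forgetful maps, are ideas of \cite{DV}, and the same maps are used by Brown and Dupont \cite{BD}. That the atoms generate the rational cohomology follows quickly from the basis of \cite{AP}; what is new in Theorem~\ref{ringthm} is the set of relations and the integral statement. The freeness of the dihedral gravity operad \cite{DV} determines the characters implicitly, and Theorem~\ref{invthm} computes them. Its proof is a weighted count of symmetric dissections, whose unweighted count is studied in \cite{BR}.
\end{rmk}

\section{Geometry of $\Md{n}$}

Number the vertices of the polygon by $\Z/n\Z$, and let the side from $i-1$ to $i$ carry the marked point $z_i$. The cross-ratio attached to the chord $xy$ is
\begin{equation}\label{udef}
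u_{xy}=\frac{(z_x-z_{y+1})(z_{x+1}-z_y)}{(z_x-z_y)(z_{x+1}-z_{y+1})}\ .
\end{equation}
A \emph{dissection} $D$ is a set of pairwise non-crossing chords. It cuts the polygon into smaller polygons $P$, its \emph{pieces}. We need the following facts from \cite[\S2]{Br}, which are also collected in \cite[\S2]{BD}.
\begin{enumerate}
\item[(G1)] The $u_c$ are regular on $\Md{n}$. Their divisors $Z_c$ are smooth and cross normally, and the complement of their union is $\M{n}$. If $c'$ crosses $c$, then $u_{c'}=1$ on $Z_c$.
\item[(G2)] For a dissection $D$, there is an isomorphism of $Z_D=\bigcap_{c\in D}Z_c$ with $\prod_P\Md{P}$ which respects the functions $u_c$ for all chords $c$ of the pieces. The open stratum $Z_D^\circ$ corresponds to $\prod_P\M{P}$.
\item[(G3)] Contracting some sides of the polygon defines a forgetful morphism $\Md{n}\to\Md{m}$. The pull-back of $u_{ab}$ is the product of the $u_{xy}$ over all vertices $x$ mapping to $a$ and $y$ mapping to $b$.
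\end{enumerate}

Let $P$ be a piece of $D$. For a vertex $x$ of the $n$-gon, let $\pi_P(x)$ be the last vertex of $P$ at or before $x$ in the cyclic order. This is a contraction as in (G3), and the $\pi_P$ together define a morphism
$$\varphi_D:\Md{n}\longrightarrow\prod_P\Md{P}=Z_D\ .$$
A \emph{lift} of a chord or triangle of $P$ is obtained by replacing each of its vertices by a preimage under $\pi_P$. Thus $\varphi_D^*\alpha_c$ is the sum of the $\alpha_{c'}$ over the lifts $c'$ of $c$. We use the same formula to define $\varphi_D^*$ on exterior algebras.

\begin{lem}\label{lifts}
If a chord of $P$ crosses a chord or triangle of $P$, then the same holds for any of their lifts. Every lift of a chord or triangle, other than itself, crosses a chord of $D$. Consequently $\varphi_D$ restricts to the identity on $Z_D$.
\end{lem}

\begin{proof}
The first claim holds because $\pi_P$ respects the cyclic order. Suppose that a vertex $a$ is replaced by $x\neq a$. Then $x$ lies strictly between $a$ and the next vertex $a'$ of $P$, and $aa'\in D$. Our chord or triangle has a vertex $b\neq a,a'$, and $xy$ crosses $aa'$ for every preimage $y$ of $b$. The last claim now follows from (G1)--(G3).
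\end{proof}

Let $\Lambda$ be the exterior algebra over $\Z$ on the symbols $\alpha_c$, and let $I\subset\Lambda$ be the ideal generated by the $T_\Delta$. Write $[v]$ for the basis vector of $\Z^n$ attached to a vertex $v$, put $[Y]=\sum_{v\in Y}[v]$, and let $\one$ be the sum of all $[v]$. List the vertices in cyclic order from any starting point, and make the identification
$$\alpha_{v_1v_3}\alpha_{v_2v_4}=[v_1]\wedge[v_2]\wedge[v_3]\wedge[v_4]\qquad(v_1<v_2<v_3<v_4)$$
of the span of the crossing pairs with $\Ext4\Z^n$. Checking the four possible positions of the additional vertex gives
\begin{equation}\label{Twedge}
T_{\{v_1,v_2,v_3\}}=[v_1]\wedge[v_2]\wedge[v_3]\wedge\one\qquad(v_1<v_2<v_3)\ .
\end{equation}
In particular, if $T^P_\Delta$ is the element attached to a triangle $\Delta$ inside a piece $P$, then
\begin{equation}\label{Tlift}
\varphi_D^*T^P_\Delta=\sum_{\Delta'\text{ a lift of }\Delta}T_{\Delta'}\ .
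\end{equation}

\begin{lem}\label{arnold}
We have $H^\bullet(\M{n};\Z)=\Lambda/I$.
\end{lem}

\begin{proof}
The configuration space of $n-1$ points in $\C$ is $\M{n}\times\C\times\C^*$. Arnold's theorem \cite{Ar} therefore shows that $H^\bullet(\M{n};\Z)$ is torsion-free, and is the exterior algebra on $H^1\cong\Z^{n(n-3)/2}$ modulo the relations $d\log\lambda\wedge d\log(1-\lambda)=0$, where $\lambda$ is a cross-ratio of $z_i,z_j,z_l,z_n$ and $1\leq i<j<l<n$. The $\alpha_c$ form a basis of $H^1$, since there are $n(n-3)/2$ of them and their residues along the $Z_c$ form the identity matrix. By (G3), Arnold's relation is $[Y_i]\wedge[Y_j]\wedge[Y_l]\wedge\one$, where $Y_i=\{0,\ldots,i-1\}$. These elements span $\Ext3\Z^n\wedge\one$, and so do the $T_\Delta$.
\end{proof}

\section{Purity over the integers}

Cohomology has integer coefficients until \S\ref{secinv}.

\begin{prop}\label{split}
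The map
$$\Phi:\bigoplus_DH^{\bullet-|D|}(Z_D)\longrightarrow H^\bullet(\M{n})\ ,\qquad (\xi_D)\longmapsto\sum_D\alpha_D\,\varphi_D^*\xi_D\ ,$$
where $D$ runs over all dissections, is an isomorphism.
\end{prop}

\begin{proof}
By (G1), the Leray spectral sequence of the inclusion $\M{n}\subset\Md{n}$ has
$$E_2^{i,j}=\bigoplus_{|D|=j}H^i(Z_D)\,\alpha_D\ .$$
Since $\varphi_D$ is a retraction, $\xi\,\alpha_D$ is the product of $\varphi_D^*\xi\in E_2^{i,0}$ and $\alpha_D\in E_2^{0,j}$. Both factors are permanent cycles, the second because it comes from a class on $\M{n}$. Hence the spectral sequence degenerates, and $\Phi$ induces an isomorphism on the graded pieces of the Leray filtration.
\end{proof}

The summand $D=\emptyset$ shows that $H^\bullet(\Md{n})$ is a subring of $H^\bullet(\M{n})$. It is thus torsion-free, and $H^\bullet(Z_D)=\bigotimes_PH^\bullet(\Md{P})$ embeds in $H^\bullet(Z_D^\circ)$.

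A chord of a diagram is \emph{isolated} if it crosses no other chord of the diagram. We call a diagram \emph{convergent} if it has no isolated chord.

\begin{lem}\label{conv}
If $\Gamma$ is convergent, then $\alpha_\Gamma\in H^\bullet(\Md{n})$.
\end{lem}

\begin{proof}
Write $\alpha_\Gamma=\sum\alpha_D\varphi_D^*\xi_D$, and suppose that $D\neq\emptyset$ is maximal with $\xi_D\neq0$. The iterated residue of the sum along $Z_D^\circ$ is $\pm\xi_D|_{Z_D^\circ}\neq0$. The residue of $\alpha_\Gamma$ is zero if $D\not\subset\Gamma$. Otherwise it is the restriction of $\pm\alpha_{\Gamma\setminus D}$, which is again zero by (G1), because some chord of $\Gamma\setminus D$ crosses a chord of $D$. This is a contradiction.
\end{proof}

\section{Chord diagrams}

Let $B\subset\Lambda$ be the subring spanned by the convergent diagrams, the empty one included. If $S$ is a diagram and $\Delta$ a triangle, we say that $c\in S$ is isolated in $(S,\Delta)$ if it crosses neither $\Delta$ nor a chord of $S$. Let $J$ be the span of the elements $\alpha_ST_\Delta$ for which $(S,\Delta)$ has no isolated chord.

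A chord which crosses $\Delta$ either is a diagonal of the quadrilateral $\Delta\cup\{v\}$ or crosses one of its diagonals. Indeed, otherwise both diagonals, which cross each other, would lie on the same side of the chord. It follows that every non-zero monomial in a generator of $J$ is convergent, and that $J$ is an ideal of $B$.

\begin{prop}\label{BJ}
We have $H^\bullet(\Md{n})=B/J$.
\end{prop}

\begin{proof}
For a dissection $D$, let $B_P$ and $J_P$ be the corresponding objects for its pieces. Put $B_D=\bigotimes_PB_P$, and let $J_D\subset B_D$ be the ideal generated by the $J_P$. Define
$$\Psi:\bigoplus_DB_D\longrightarrow\Lambda\ ,\qquad (\xi_D)\longmapsto\sum_D\alpha_D\,\varphi_D^*\xi_D\ .$$
Every diagram is uniquely of the form $D\sqcup\Gamma$ with $\alpha_\Gamma\in B_D$, where $D$ is its set of isolated chords. By Lemma~\ref{lifts}, the element $\alpha_D\varphi_D^*\alpha_\Gamma$ is $\alpha_D\alpha_\Gamma$ plus a combination of diagrams whose isolated chords form a proper subset of $D$. Hence $\Psi$ is bijective.

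We claim that $\Psi(\bigoplus J_D)=I$. The left-hand side lies in $I$ by \eqref{Tlift}. Conversely, consider any pair $(S,\Delta)$, and let $D$ be its set of isolated chords. Then $\Delta$ lies in a piece $P$ of $D$, and $\alpha_{S\setminus D}T^P_\Delta\in J_D$. By \eqref{Tlift} and Lemma~\ref{lifts}, the image of this element under $\Psi$ is $\pm\alpha_ST_\Delta$ plus a combination of elements $\alpha_{S'}T_{\Delta'}$ for which the isolated chords of $(S',\Delta')$ form a proper subset of $D$. The claim follows by induction on $|D|$.

By Lemmas~\ref{arnold} and~\ref{conv}, the map $\Psi$ therefore induces an isomorphism which factors as
$$\bigoplus_DB_D/J_D\longrightarrow\bigoplus_DH^\bullet(Z_D)\overset{\Phi}{\longrightarrow}H^\bullet(\M{n})\ .$$
The first arrow respects the summands, and it is bijective because $\Phi$ is. Now take $D=\emptyset$.
\end{proof}

It remains to present $B$. We regard a diagram as a graph, with a node for each chord and an edge for each crossing. A \emph{splitting} of a diagram is a partition into two non-empty convergent diagrams.

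\begin{lem}\label{atoms}
For a non-empty convergent diagram, the following are equivalent: it is not an atom; it contains two disjoint crossing pairs; it has a splitting.
\end{lem}

\begin{proof}
The graphs with no isolated node and no two disjoint edges are the stars and the complete graph on three nodes. A splitting provides two disjoint edges. Conversely, a disconnected convergent diagram has a splitting, and in a connected graph two disjoint edges extend to a spanning forest with two components, one containing each edge.
\end{proof}

\begin{lem}\label{moves}
Any two partitions of a convergent diagram $\Gamma$ into atoms are related by a sequence of moves, each of which replaces at most three atoms by at most three atoms with the same union.
\end{lem}

\begin{proof}
We use induction on $|\Gamma|$, and may assume that $\Gamma$ is connected and not an atom, so that $|\Gamma|\geq4$. By induction, all partitions into atoms which refine a given splitting are equivalent under moves, so we may speak of equivalent splittings. We first observe:
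\begin{enumerate}
\item[$(*)$] Let $\Gamma=X\sqcup Y\sqcup W$, where $X$ and $W$ are non-empty and convergent, and $Y$ is convergent or a single node. If $(X\cup Y,W)$ and $(X,Y\cup W)$ are splittings, then they are equivalent.
\end{enumerate}
If $Y$ is convergent, the two have a common refinement. If $Y=\{y\}$, partition $X$ and $W$ into atoms, and choose in each an atom adjacent to $y$. The union of $y$ with either of these has no three disjoint edges, so it is a union of at most two atoms. Transferring $y$ is thus a single move.

Call an edge of a tree inner if neither end is a leaf. Cutting an inner edge of a spanning tree of $\Gamma$ gives a splitting, and every partition into atoms refines a splitting of this kind. The inner edges of a tree form a subtree, so by $(*)$ they all give equivalent splittings. Hence every spanning tree which is not a star determines an equivalence class, and we must show that these classes coincide.

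Any two spanning trees are linked by a sequence of exchanges of one edge. Suppose that $\mathcal T$ and $\mathcal T'$ are not stars and differ by one exchange. If both components of their intersection have at least two nodes, then they have a splitting in common. If not, then $\mathcal T-y=\mathcal T'-y$ for a common leaf $y$. When this tree has an inner edge, we obtain splittings which are equal, or equivalent by $(*)$.

Two distinct spanning stars never differ by one exchange. So two cases are left: $\mathcal T-y=\mathcal T'-y$ is a star, or $\mathcal T$ and $\mathcal T'$ each differ by one exchange from the same spanning star. Let $c$ be the centre of the star. In both cases the trees give splittings $(E,\Gamma\setminus E)$ and $(E',\Gamma\setminus E')$, where $E$ and $E'$ are edges not containing $c$, and $c$ is adjacent to all other nodes of $R=\Gamma\setminus(E\cup E')$. Thus $R$ is convergent or equal to $\{c\}$. We may assume that $E\neq E'$. If $E$ and $E'$ are disjoint, apply $(*)$ to $E\sqcup R\sqcup E'$. If they meet and $R$ is convergent, both splittings are equivalent to $(E\cup E',R)$ by $(*)$. If they meet and $R=\{c\}$, each splitting consists of two atoms, and one move suffices.
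\end{proof}

\begin{proof}[Proof of Theorem \ref{ringthm}]
The ring defined by (R1) and (R2) is spanned by products of disjoint atoms. By Lemma~\ref{moves}, two such products with the same union agree up to sign, and by Lemma~\ref{atoms} every convergent diagram occurs as a union. So this ring is $B$.

Suppose that $(S,\Delta)$ has no isolated chord, and let $S_0$ be the set of isolated chords of $S$ alone. Then $S\setminus S_0$ is convergent, and $\alpha_{S_0}T_\Delta$ is of the form (R3). These elements therefore generate the ideal $J$. In a term of (R3), every crossing involves one of the two chords coming from $T_\Delta$, so the term is a product of at most two atoms. The theorem now follows from Propositions~\ref{split} and~\ref{BJ}.
\end{proof}

\begin{exa}\label{nonquad}
In the $9$-gon, let $\Gamma$ consist of the chords $\{0,j\}$ for $j=5,6,7$ and $\{i,8\}$ for $i=1,2,3$. Each of the first three crosses each of the last three. With $(z_1,z_8,z_9)=(0,1,\infty)$, the form $\alpha_\Gamma$ is a non-zero multiple of
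$$\frac{dz_2\cdots dz_7}{(1-z_2)(1-z_3)(1-z_4)\,z_5z_6z_7}\ ,$$
so its class is non-zero by \cite{Ar}. This class is a product of three classes of degree two, and also of two classes of degree three. For $n>9$, pulling back by a retraction $\varphi_D$ gives a class with the same properties. A presentation with homogeneous quadratic relations would grade the ring by word length, with $H^2$ and $H^3$ in length one, and this is impossible. So for $n\geq9$ the algebra $H^\bullet(\Md{n};\Q)$ is not Koszul, in contrast with $H^\bullet(\Mb{n};\Q)$, see \cite{Do}.
\end{exa}

\section{Stars}\label{secstars}

Fix $k=m+3$ with $m\geq1$. By Proposition~\ref{BJ} and Lemma~\ref{atoms},
$$Q^k_n=B^k/(N+J^k)\ ,$$
where $N$ is spanned by the convergent diagrams of $k$ chords which contain two disjoint crossing pairs. We write $\equiv$ for equality in $Q_n^k$. This group is spanned by stars.

Chains of inequalities between vertices and sides refer to the cyclic order, and interval notation denotes arcs of vertices. For instance, $[a,\ell)$ consists of the vertices from $a$ up to the side $\ell$. A \emph{frame} is a sequence of vertices
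$$r<a\leq a'<s<b'\leq b<r$$
going once around the polygon, with $ab\neq a'b'$. Its \emph{box} is the set of chords $xy$ with $x\in[a,a']$ and $y\in[b',b]$. A star with centre $rs$ determines a frame, in which $ab$ and $a'b'$ are the first and last chords met on the way from $r$ to $s$. Its other $m$ chords lie in the box.

Given a frame, put $\mu=\alpha_{rs}\alpha_{ab}\alpha_{a'b'}$. For sides $\ell,\ell'$ with $a<\ell<a'$ and $b'<\ell'<b$, put
$$w(\ell,\ell')=\sum_{x\in[a,\ell),\ y\in[b',\ell')}\alpha_{xy}\ ,\qquad
\widetilde w(\ell,\ell')=\sum_{x\in(\ell,a'],\ y\in(\ell',b]}\alpha_{xy}\ .$$

\begin{lem}\label{boxrel}
Let $\eta$ be a monomial of degree $m-1$ in chords crossing $rs$.
\begin{enumerate}
\item[(i)] Let $y$ be a vertex with $b'<y<b$. Then $\mu\eta\,\alpha_{xy}\equiv0$ for $x\in(r,s)\setminus[a,a']$, and $\sum_{x\in[a,a']}\mu\eta\,\alpha_{xy}\equiv0$.
\item[(ii)] We have $\mu\eta\,w(\ell,\ell')\equiv\mu\eta\,\widetilde w(\ell,\ell')$.
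\end{enumerate}
\end{lem}

\begin{proof}
List the vertices starting from $r$. For a set $Y$ of vertices, let $\Theta_Y=[r]\wedge[Y]\wedge[s]\wedge\one$. By \eqref{Twedge} this is a signed sum of elements $T_\Delta$ with $r,s\in\Delta$, and so
$$\alpha_{ab}\,\alpha_{a'b'}\,\eta\,\Theta_Y\in J\ .$$
A term $\pm\alpha_{rv'}\alpha_{sv}$ of $\Theta_Y$ with $v'\in(a,b)$ and $v\in(b',a')$ contributes an element of $N$, because $rv'$ crosses $ab$ and $sv$ crosses $a'b'$. For both choices of $Y$ below, this disposes of all terms not containing $\alpha_{rs}$.

For (i), take $Y=\{y\}$. The remaining terms are $\pm\alpha_{rs}\sum_{x\in(r,s)}\alpha_{xy}$. If $x\notin[a,a']$, then $xy$ crosses one of $ab$ and $a'b'$, while $rs$ crosses the other, so the contribution lies in $N$.

For (ii), take $Y=(\ell',\ell)$, and replace $\one$ by $\one-[Y]$ in $\Theta_Y$. The remaining terms are
$$\alpha_{rs}\Big(\sum_{x\in(r,\ell),\ y\in(s,\ell')}\alpha_{xy}-\sum_{x\in(\ell,s),\ y\in(\ell',r)}\alpha_{xy}\Big)\ .$$
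Any of these chords $xy$ which lies outside the box crosses $ab$ or $a'b'$, and can be dropped as before.
\end{proof}

Let $\varepsilon=(\ell_1<\cdots<\ell_m<\ell'_m<\cdots<\ell'_1)$ be a sequence of $2m$ distinct sides in cyclic order, and put $U=(\ell_1',\ell_1)$ and $V=(\ell_m,\ell'_m)$. Vertices $b<r<a$ in $U$ and $a'<s<b'$ in $V$ form a frame, and we define $g_\varepsilon:\Ext3\Z^U\otimes\Ext3\Z^V\to Q^k_n$ by
$$g_\varepsilon\big([b]\wedge[r]\wedge[a]\otimes[a']\wedge[s]\wedge[b']\big)=\mu\,w(\ell_1,\ell_1')\cdots w(\ell_m,\ell'_m)\ .$$
Let $\overline\varepsilon$ be the same cyclic sequence read from $\ell'_m$. Passing to $\overline\varepsilon$ exchanges $U$ with $V$ and permutes the factors of the right-hand side. So, up to a constant sign, $g_{\overline\varepsilon}$ is $g_\varepsilon$ with its two arguments exchanged.

\begin{lem}\label{span}
The images of the maps $g_\varepsilon$ span $Q^k_n$.
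\end{lem}

\begin{proof}
Consider a star and its frame. If $a=a'$, the star contains a chord $ay$ with $b'<y<b$, and it vanishes by Lemma~\ref{boxrel}(i). The case $b=b'$ follows on exchanging $r$ and $s$.

Now let $a\neq a'$ and $b\neq b'$. By taking differences, we see that the $w(\ell,\ell')$ span the $\alpha_{xy}$ in the box with $x\neq a'$ and $y\neq b$, and that the $\widetilde w(\ell,\ell')$ span those with $x\neq a$ and $y\neq b'$. This accounts for the whole box except $ab$ and $a'b'$. By Lemma~\ref{boxrel}(ii), the star is therefore a combination of products $\mu\prod_{i=1}^mw(\ell_i,\ell_i')$.

Suppose that $\ell_i\leq\ell_j$ and $\ell_i'\leq\ell'_j$ for some $i\neq j$, along the arcs $[a,a']$ and $[b',b]$. Replace the $j$th factor by $\widetilde w(\ell_j,\ell'_j)$. Each of its chords crosses each chord of $w(\ell_i,\ell_i')$, and $rs$ crosses $ab$, so the product lies in $N$. In all other cases we can reorder the factors so that the $\ell_i$ strictly increase and the $\ell_i'$ strictly decrease.
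\end{proof}

\begin{lem}\label{factor}
The map $g_\varepsilon$ factors through
$$G_\varepsilon=\Ext3\big(\Z^U/\Z[U]\big)\otimes\Ext3\big(\Z^V/\Z[V]\big)\ .$$
\end{lem}

\begin{proof}
By the symmetry between $\varepsilon$ and $\overline\varepsilon$, it suffices to show that $g_\varepsilon$ kills
\begin{equation}\label{kill}
[b]\wedge[r]\wedge[a]\otimes[V]\wedge[p]\wedge[p']
\end{equation}
for $b<r<a$ in $U$ and $p<p'$ in $V$. Put
$$w_i=\sum_{x\in[a,\ell_i),\ y\in[p',\ell'_i)}\alpha_{xy}\ ,\qquad\omega=\alpha_{ab}\,w_1\cdots w_m\ .$$
Every chord in $\omega$ crosses $rp$, so $\omega\,T_{\{r,p,p'\}}\equiv0$, where
$$T_{\{r,p,p'\}}=\sum_{v\in(r,p)}\alpha_{rp}\alpha_{vp'}-\sum_{v\in(p,p')}\alpha_{rv}\alpha_{pp'}+\sum_{v\in(p',r)}\alpha_{rp'}\alpha_{pv}\ .$$
In the product of $\omega$ with a term of the third sum, we may drop from each $w_i$ the chords $xy$ with $y\in[p',v)$, since they cross $pv$, while $rp'$ crosses $ab$. If $v\notin V$, nothing is then left of $w_m$. It also follows that the terms with $v\in V$ of the three sums add up to the value of $g_\varepsilon$ on \eqref{kill}, up to a common sign.

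It remains to show that the terms of the first sum with $v\in(r,\ell_m)$ contribute zero. If $v\in(r,a)$, then $vp'$ crosses $ab$ and $rp$ crosses the chords of $w_m$, so the contribution lies in $N$. The other terms contribute $\omega\,\alpha_{rp}\,\zeta$, where $\zeta=\sum_{v\in[a,\ell_m)}\alpha_{vp'}$. As $\zeta^2=0$, we may replace the factor $w_m$ of $\omega$ by
$$w_m-\zeta=\sum_{y\in(p',\ell'_m)}\ \sum_{x\in[a,\ell_m)}\alpha_{xy}\ .$$
For fixed $v$ and $y$, the sum over $x$ now contributes zero by Lemma~\ref{boxrel}(i), applied to the frame with $(a',s,b')=(v,p,p')$ and to the monomials $\eta$ of $w_1\cdots w_{m-1}$.
\end{proof}

To show that there are no further relations, we construct cycles. A \emph{star matching} is a set of $k$ pairs of sides $\{h,h'\},\{L_0,L_0'\},\ldots,\{L_{m+1},L'_{m+1}\}$, where
$$h<L_0<\cdots<L_{m+1}<h'<L'_{m+1}<\cdots<L'_0$$
are distinct and in cyclic order. Each star matching has two such labellings, and there are $k\binom n{2k}$ star matchings. Place the two marked points of each pair close together, and let one turn around the other. This gives $k$ commuting loops in $\M{n}$, and so a torus, whose class we denote by $\tau\in H_k(\Md{n})$.

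For a side $L$, let $\partial L$ be the linear form on $\Z^n$ which is $1$ on the final vertex of $L$, is $-1$ on its initial vertex, and is $0$ on the others. By \eqref{udef}, the period of $\alpha_{xy}$ along the loop of a pair $\{L,L'\}$ is
\begin{equation}\label{period}
-\partial L(x)\,\partial L'(y)-\partial L(y)\,\partial L'(x)\ ,
\end{equation}
and $\langle\alpha_\Gamma,\tau\rangle$ is the determinant of these periods. A non-zero term of the determinant assigns to each pair $\{L,L'\}$ a chord of $\Gamma$ joining an end of $L$ to an end of $L'$. The chords assigned to the pairs $\{L_j,L_j'\}$ cannot cross one another. Hence $\tau$ vanishes on $N$, and defines a linear form on $Q^k_n$.

\begin{lem}\label{pairing}
If the star matching can be labelled so that $(L_i,L_i')=(\ell_i,\ell_i')$ for $1\leq i\leq m$, then
$$\langle g_\varepsilon(\xi\otimes\xi'),\tau\rangle=\pm\,\langle\xi,\,\partial L_0'\wedge\partial h\wedge\partial L_0\rangle\,\langle\xi',\,\partial L_{m+1}\wedge\partial h'\wedge\partial L'_{m+1}\rangle\ ,$$
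with a sign independent of $\xi$ and $\xi'$. Otherwise $\tau$ vanishes on the image of $g_\varepsilon$.
\end{lem}

\begin{proof}
Expand $\mu\prod_iw(\ell_i,\ell'_i)$ into products of chords, and consider a non-zero term of one of the determinants. The chord $rs$ crosses both $ab$ and $a'b'$, so it is assigned to $\{h,h'\}$. Choose the labelling for which $r$ is an end of $h$. The chord assigned to $\{L_j,L'_j\}$ is then $x_jy_j$, where $x_j\in[a,a']$ is an end of $L_j$ and $y_j\in[b',b]$ is an end of $L'_j$. The $x_j$ weakly increase and the $y_j$ weakly decrease. It follows that $ab$ is assigned to $\{L_0,L_0'\}$, and $a'b'$ to $\{L_{m+1},L'_{m+1}\}$.

In particular, for $1\leq j\leq m$, the vertex $a$ is not the final vertex of $L_j$, and $b'$ is not the final vertex of $L_j'$. Summing \eqref{period}, we find that the period of $w(\ell_i,\ell_i')$ on $\{L_j,L_j'\}$ is $-1$ if $(L_j,L_j')=(\ell_i,\ell_i')$, and $0$ otherwise. This proves the second assertion. In the first case, the pairing is, up to a constant sign,
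$$\partial L_0'(b)\,\partial h(r)\,\partial L_0(a)\cdot\partial L_{m+1}(a')\,\partial h'(s)\,\partial L'_{m+1}(b')\ .$$
This is the stated product of determinants, because distinct sides of an arc can be matched to distinct ends only in increasing order.
\end{proof}

\begin{lem}\label{spherical}
The class $\tau$ lies in the image of the Hurewicz map.
\end{lem}

\begin{proof}
The full twists on sets of consecutive strands normally generate the pure braid group, and in $\pi_1(\M{n})$ they are trivial or are meridians of the divisors $Z_c$. So $\Md{n}$ is simply connected for every $n$.

Place the marked points in order on the equator of a sphere. Join the pairs $\{L_j,L_j'\}$ by disjoint arcs in the northern hemisphere, and $\{h,h'\}$ by an arc in the southern one. The Dehn twists about curves surrounding these arcs commute. As $\M{n}$ is aspherical, they define a map $S^1\times(S^1)^{k-1}\to\M{n}$, where the first factor belongs to $\{h,h'\}$. Its periods are given by \eqref{period}, so it represents $\pm\tau$.

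Choose a dissection $D$ in which the pairs $\{L_j,L'_j\}$ lie in distinct pieces. The curves which are pinched along $Z_D$ can be taken disjoint from the northern arcs. Pinching them deforms the map on $(S^1)^{k-1}$, within $\Md{n}$, to a product of loops in distinct factors of $Z_D=\prod_P\Md{P}$. These factors are simply connected. Hence the map to $\Md{n}$ is null-homotopic on $S^1\vee(S^1)^{k-1}$, and factors up to homotopy through $S^1\wedge(S^1)^{k-1}$. The latter is homotopy equivalent to a wedge of spheres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Choose one sequence from each pair $\{\varepsilon,\overline\varepsilon\}$, and consider the maps
$$\bigoplus_\varepsilon G_\varepsilon\longrightarrow Q^k_n\longrightarrow\Z^{\{\text{star matchings}\}}$$
given by the $g_\varepsilon$ and by the classes $\tau$. The first is surjective by Lemmas~\ref{span} and~\ref{factor}. The forms $\partial L$, for the sides $L$ inside the arc $U$, are a basis of the dual of $\Z^U/\Z[U]$, and similarly for $V$. So Lemma~\ref{pairing} shows that the composite is an isomorphism. Both maps are therefore isomorphisms, and the classes $\tau$ form a basis of $\mathrm{Hom}(Q^k_n,\Z)\subset H_k(\Md{n})$. This subgroup contains the Hurewicz image, since products vanish on spheres, and is contained in it by Lemma~\ref{spherical}.
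\end{proof}

The proof provides explicit minimal generators in degree $k$: the products $\mu\prod_iw(\ell_i,\ell'_i)$ whose frames avoid the first vertex of $U$ and the first vertex of $V$.

\begin{exa}
The Betti numbers of $\Md{9}$ in degrees $2$ to $6$ are $70$, $336$, $1063$, $1704$, $1089$, see \cite{BB}. The numbers of minimal generators in these degrees are $70$, $336$, $36$, $0$, $0$.
\end{exa}

\section{An equivariant inversion formula}\label{secinv}

Let $q$ be a sufficiently large prime, and let $\mathrm{Fr}$ be the Frobenius map over $\F_q$. It acts by $q^i$ on the $i$th \'etale cohomology group of $\M{n}$, and hence, by Proposition~\ref{split}, on that of $\Md{n}$. By the trace formula and Poincar\'e duality, $e(X,g)$ is the number of fixed points of $g\,\mathrm{Fr}$ on $X$, for either space $X$. This is the method of Kisin and Lehrer \cite{KL}. For $\M{n}$, one chooses distinct Frobenius orbits in $\mathbb P^1$, each with a starting point, for the cycles of $g$, and divides by $|\mathrm{PGL}_2(\F_q)|$. If $N_d$ is the number of elements of degree $d$ over $\F_q$, so that $\sum_{l\mid d}N_l=q^d$, the result is
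\begin{equation}\label{open}
\begin{gathered}
\rho_d(x)=\frac1{q^3-q}\sum_{dm\geq3}\frac{x^m}m\prod_{i=0}^{m-1}(N_d-id)\ ,\qquad
\sigma_1(x)=\sum_{m\geq1}x^m\prod_{i=1}^{m-1}(q^2-q-2i)\ ,\\
\sigma_2(x)=q\,\sigma_1(x)\ ,\qquad\sigma_0(x)=\frac{\sigma_1(x)-x}{q+1}\ .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{invthm}]
Let $g$ have order $d\geq2$. We count the fixed points of $g\,\mathrm{Fr}$ on each stratum $Z_D^\circ=\prod_P\M{P}$. Only dissections with $gD=D$ contribute. A piece $P$ fixed by $g$ gives a factor $e(\M{P},g)$. The other pieces fall into orbits of length $d$, and each orbit gives a factor $|\M{P}(\F_{q^d})|$.

Let $y$ be the series $f_\delta(x)$ with $q$ replaced by $q^d$. We let $x$ record the orbits of length $d$ of sides of the $n$-gon. Consider an orbit of length $d$ of sides of a fixed piece. Either these are sides of the $n$-gon, or $d$ copies of a dissected polygon are glued along them. The sum over all possibilities is
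$$x+\sum_{m\geq2}|\Md{m+1}(\F_{q^d})|\,x^m=y\ .$$

Let $g=r_d$ and $n=dm$. Suppose first that the centre of the polygon is interior to a piece, which has $dl$ sides, say. This is the only fixed piece. Mark one of the $l$ orbits of its vertices. A marked dissection amounts to one of the $m$ orbits of vertices of the $n$-gon, together with a sequence of $l$ choices as above. So these dissections contribute $\frac ml\,e(\M{dl},r_d)$ times the coefficient of $x^m$ in $y^l$. Otherwise $d=2$, and $D$ contains one of the $m$ diameters. No piece is then fixed, and the contribution is $m$ times the coefficient of $x^m$ in $y-x$. Thus
$$\rho^\delta_d(x)=\rho_d(y)\quad(d\geq3)\ ,\qquad\rho_2^\delta(x)=\rho_2(y)+y-x\ .$$

Now let $g=s_j$. If the axis is a chord of $D$, then $j=0$ and no piece is fixed; these dissections contribute $y-x$. Suppose that it is not. A chord of $D$ which crosses the axis is fixed by $g$, since otherwise it would cross its mirror image. The fixed pieces therefore form a chain along the axis, in which neighbours share a fixed side. The inner members of the chain have two fixed sides, and each end of the chain is a side or a vertex, as prescribed by $j$. Summing over the length of the chain gives
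$$\sigma_j^\delta(x)=\frac{\sigma_j(y)}{1-\sigma_2(y)}\quad(j=1,2)\ ,\qquad
\sigma_0^\delta(x)=\sigma_0(y)+\frac{\sigma_1(y)^2}{1-\sigma_2(y)}+y-x\ .$$
Since the series \eqref{BB} are inverse to each other, we have $x=f_d(y)$, and the theorem follows.
\end{proof}

The table lists the polynomials $e(\Md{n},g)$ for $g\neq1$ and $5\leq n\leq8$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|ll|ll|}
\hline
 & \multicolumn{2}{c|}{rotations} & \multicolumn{2}{c|}{reflections}\\
\hline
$\Md5$ & $r_5$: & $q^2+1$ & $s_1$: & $q^2-1$\\
\hline
$\Md6$ & $r_2$: & $q^3+q+2$ & $s_0$: & $q^3-q+2$\\
 & $r_3$: & $q^3-q-1$ & $s_2$: & $q^3-q$\\
 & $r_6$: & $q^3+q-1$ & &\\
\hline
$\Md7$ & $r_7$: & $q^4+q^2+1$ & $s_1$: & $q^4-3q^2+2q+4$\\
\hline
$\Md8$ & $r_2$: & $q^5+3q^3+8q^2-2q-16$ & $s_0$: & $q^5-3q^3+8q^2+6q-16$\\
 & $r_4$: & $q^5-q^3-2q$ & $s_2$: & $q^5-3q^3+2q^2+4q$\\
 & $r_8$: & $q^5+q^3$ & &\\
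\hline
\end{tabular}
\end{center}

\begin{rmk}
Let $D_{2n}$ act on the source of the isomorphism $\Phi$ of Proposition~\ref{split}, with the signs coming from the monomials $\alpha_D$. Then $\Phi$ commutes with rotations, so the formulae for $\rho_d^\delta$ come from an isomorphism of integral representations. The mirror image of $\Phi$ induces the same map on the graded pieces of the Leray filtration. The average of the two is therefore a $D_{2n}$-equivariant isomorphism over $\Z[\frac12]$. We do not know whether such an isomorphism always exists over $\Z$.
\end{rmk}

\end{document}
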